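\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hilb}{\text{\textnormal{-Hilb}}\,}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
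\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ord}{ord}

\title{Walls for $G$-Hilb beyond Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite abelian group $G\subset\SL_3(\C)$, Wormleighton listed the walls of the GIT chamber that defines $G\hilb\A^3$. We classify these walls for every finite $G\subset\SL_3(\C)$. Each comes from a rational curve on which the tautological bundles split in degrees $0$ and $1$, from a rigid ideal, or from the dualising sheaf of a compact divisor. The main step is a rigidity theorem for Type \texttt{0} walls of an arbitrary chamber. We give an exact cohomological criterion for a divisor to define a wall for a class of groups that includes all abelian and all trihedral groups. We also show that the abelian theorem is false for non-abelian groups as it stands: there are Type \texttt{0} walls of a new kind, and for a group of order $24$ there is a Type \texttt{III} contraction of $G$-Hilb that no wall induces.
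\end{abstract}

\section{Introduction}

The McKay correspondence compares the representations of a finite group $G\subset\SL_3(\C)$ with the geometry of crepant resolutions of $\A^3/G$. One such resolution is the $G$-Hilbert scheme, and Bridgeland--King--Reid \cite{BKR} proved that its tautological bundle $\mR=\bigoplus_\rho\mR_\rho\otimes\rho$ gives an equivalence
\[
\Phi\colon D^b\big(G\hilb\A^3\big)\to D^b_G\big(\A^3\big).
\]
The same holds for the moduli space of $\theta$-stable $G$-constellations, for any generic $\theta$ in
\[
\Theta=\{\theta\in\Hom_\Z(\Rep(G),\R)\colon\theta(\delta)=0\},
\]
where $\delta$ is the regular representation. The generic parameters form finitely many open polyhedral chambers, whose facets are called walls. The chamber $\fC_0$ of $G$-Hilb is the one that contains the parameters with $\theta(\rho)>0$ for all nontrivial irreducible $\rho$. A wall induces a contraction of the moduli space. It has Type \texttt{0}, \texttt{I}, \texttt{II} or \texttt{III} according as this contraction is an isomorphism, is small, takes a surface to a point, or takes a surface to a curve.

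When $G$ is abelian, Craw--Ishii \cite[Theorem~9.5]{CI} found inequalities that cut out $\fC_0$. Building on this, Wormleighton \cite{W} used Reid's recipe to show that $\fC_0$ has a Type \texttt{I} wall for each $(-1,-1)$-curve, a Type \texttt{III} wall for each generalised long side, and a Type \texttt{0} wall for each compact prime divisor, and that all other walls come from divisors carrying a rigid quotient. His theorem also states that every contraction of Type \texttt{I} or \texttt{III} is induced by a wall. Which rigid quotients give walls is left to a check in each example. Walls for dimer models are studied in \cite{IU,BCQ}.

All of this work is toric. Craw--Ishii name the rigidity of the destabilising subsheaf or quotient on a Type \texttt{0} wall as one of the places where they need $G$ to be abelian. For general $G$, Yamagishi \cite{Y} showed that the unstable locus of such a wall is a connected compact divisor, and he proved the Craw--Ishii conjecture by an argument that avoids rigidity. Craw--Lin--Yamagishi \cite{CLY} analysed the walls of $\fC_0$ of the special form $\theta(\rho)=0$ in their proof of the Cautis--Logvinenko conjecture. The purpose of this paper is to treat all walls and all groups. Our first result is that rigidity always holds.

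\begin{Theorem}[Theorem~\ref{thm:rigid}]
Let $G\subset\SL_3(\C)$ be finite and let $\fw$ be a Type \texttt{0} wall of any chamber. There is a $G$-sheaf, stable on $\fw$, that is either a destabilising subsheaf of every $G$-constellation in the unstable locus or a destabilising quotient of every one. The two cases are exclusive.
\end{Theorem}

For $G$-Hilb the proof singles out three kinds of object.

\begin{Definition}\label{def:three}
Let $Y=G\hilb\A^3$.
\begin{itemize}\itemsep=0pt
\item A \emph{balanced curve} is a curve $C\cong\pr^1$ in $Y$ such that $\mR|_C$ is a sum of copies of $\mO_C$ and $\mO_C(1)$.
\item A \emph{rigid ideal} is a $G$-sheaf $S$ of finite length such that $\Phi^{-1}(S)$ is a Cohen--Macaulay sheaf of dimension two and every nonzero map from $S$ to a $G$-cluster is injective.
\item An \emph{admissible divisor} is a compact effective divisor $D\subset Y$, possibly reducible or non-reduced, with $H^0(\mO_D)=\C$ and $H^1(\mR^\vee|_D)=0$.
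\end{itemize}
\end{Definition}

\begin{Theorem}[Theorem~\ref{thm:main}]
Let $G\subset\SL_3(\C)$ be finite. The chamber $\fC_0$ is cut out by the inequalities
\begin{alignat}{2}
\sum\nolimits_\rho\deg(\mR_\rho|_C)\,\theta(\rho)&>0&\qquad&\text{for balanced curves $C$,}\label{eq:a}\\
\theta(S)&>0&&\text{for rigid ideals $S$,}\label{eq:b}\\
\sum\nolimits_\rho h^0(\mR_\rho^\vee|_D)\,\theta(\rho)&<0&&\text{for admissible divisors $D$.}\label{eq:c}
\end{alignat}
Walls of Type \texttt{I} and \texttt{III} come from \eqref{eq:a}. All other walls have Type \texttt{0} and come from exactly one of \eqref{eq:b} and \eqref{eq:c}. The inequality \eqref{eq:c} defines a wall whenever the components of $D$ have multiplicity one in the fibre over the origin.
\end{Theorem}

The absence of Type \texttt{II} walls goes back to \cite[Proposition~3.8]{CI}; see also \cite[Section~6]{BCS}. The last sentence of the theorem settles the check left in \cite{W}, and does so for many non-abelian groups too.

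\begin{Corollary}[Corollary~\ref{cor:exact}]
If $G$ is abelian, trihedral, or Klein's group of order $168$, then the walls of $\fC_0$ that come from rigid quotients are in bijection with the connected reduced compact divisors $D$ such that $H^1(\mR^\vee|_D)=0$.
\end{Corollary}

One might hope that the theorem of \cite{W} holds for all $G$ in its original form. It does not. Let $G_k$ be the group of order $8k$ generated by the quaternion group $Q_8\subset\SL_2(\C)$ and $\frac1{2k}(1,1,2k-2)$.

\begin{Theorem}[Propositions~\ref{prop:24} and~\ref{prop:Gk}]
For $G_3$ there is a primitive Type \texttt{III} contraction of $G$-Hilb that is not induced by a wall of $\fC_0$. For $G_k$ with $k\ge4$ the chamber $\fC_0$ has
\begin{itemize}\itemsep=0pt
\item a wall from a rigid ideal whose unstable locus has at least $k-2$ components,
\item a wall from a rigid ideal that is not of the form $\theta(\rho)=0$,
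\item a wall from a non-reduced admissible divisor.
\end{itemize}
\end{Theorem}

For a general group we give sufficient conditions, but not a complete criterion, for one of the inequalities \eqref{eq:a}--\eqref{eq:c} to be irredundant. In particular we do not decide whether every flop of $G$-Hilb is induced by a wall.

\section{Resolutions of $\A^3/G$}

\subsection{Setup}

Let $P=\C[x,y,z]$, let $V\subset P$ be the space of linear forms, and let $\rho_0$ be the trivial representation. A \emph{module} will mean a $G$-equivariant $P$-module of finite length, and all $\Hom$ and $\Ext$ groups of modules are equivariant. Since $G\subset\SL_3(\C)$, we have $\Ext^i(X,X')\cong\Ext^{3-i}(X',X)^*$. A module $X$ has a class $[X]\in\Rep(G)$. We write $\beta_\rho$ for the coefficient of $\rho$ in a class $\beta$, and compare classes coefficient by coefficient. A module is \emph{$\theta$-semistable} if $\theta$ vanishes on it and is nonnegative on its submodules. We put $S_\rho=\mO_0\otimes\rho$.

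Fix a chamber $\fC$. Let $Y$ be its moduli space and $M_u$ the $G$-constellation at $u\in Y$. We use the following facts from \cite{BKR}, \cite{King} and \cite[Sections~2 and~3]{CI}, all of which hold for arbitrary finite $G\subset\SL_3(\C)$.
\begin{itemize}\itemsep=2pt
\item The map $\pi\colon Y\to\A^3/G$ is a projective crepant resolution. The tautological bundle $\mR_\rho$ has rank $\dim\rho$, and $\mR_{\rho_0}=\mO_Y$. The line bundles $\det\mR_\rho$ span $\Pic(Y)_\Q$.
\item The functor $\Phi=R\Gamma(\mR\otimes-)$ is an equivalence with $\Phi(\mO_u)=M_u$ and $\Phi(\mR_\rho^\vee)=P\otimes\rho$. We denote its inverse by $\Psi$.
\item A parameter lies in $\fC$ if and only if it is positive on every nonzero proper submodule of every $M_u$.
\item For rational $\theta\in\overline\fC$ there is a proper morphism $f_\theta$ from $Y$ to the moduli space of $\theta$-semistable $G$-constellations. Two points $u,v$ have the same image exactly when $M_u$ and $M_v$ have the same $\theta$-stable composition factors. The class $L_\theta=\sum_\rho\theta(\rho)c_1(\mR_\rho)$ is the pullback of an ample class under $f_\theta$, and it is ample if $\theta\in\fC$.
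\end{itemize}
The second fact gives $H^i(Y,\mR^\vee)=0$ for $i>0$, as well as
\begin{equation}\label{eq:orth}
\End(M_u)=\C,\qquad\Ext^*(M_u,M_v)=0\quad\text{for }u\ne v.
\end{equation}
The complex $\Psi X$ has proper support for every module $X$. Compact divisors are exceptional and are preserved by scaling, so they lie over the origin.

\subsection{Classes of curves and divisors}

For a compact one-cycle $C$ on $Y$ put
\[
\langle C\rangle=\sum\nolimits_\rho\big(c_1(\mR_\rho)\cdot C\big)\,\rho .
\]
This determines the numerical class of $C$, and $\theta(\langle C\rangle)=L_\theta\cdot C$. If $C$ is an integral curve then $[\Phi\mO_C]=\langle C\rangle+\chi(\mO_C)\delta$.

For a complex $E$ on $Y$ with proper support, let $\cyc(E)$ be the alternating sum of the two-dimensional support cycles of its cohomology sheaves $\mH^j(E)$. This compact divisor represents $c_1(E)$. We extend the notation $c_1(\mR_\rho)$ linearly to all classes in $\Rep(G)$.

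\begin{Lemma}\label{lem:d}
There is a linear map $d$ from $\Rep(G)$ to the group of compact divisors such that $\cyc(E)=d([\Phi E])$ for all $E$ with proper support. It satisfies $d(\delta)=0$, and $d(\beta)$ is the unique rational combination of exceptional divisors with class
\[
c_1\big(\mR_{\beta\otimes V}\big)-c_1\big(\mR_{\beta\otimes\Lambda^2V}\big)\in\Pic(Y)_\Q .
\]
\end{Lemma}

\begin{proof}
A module $X$ has a Koszul resolution with terms $P\otimes\Lambda^jV\otimes X$. Applying $\Psi$ shows that $c_1(\Psi X)$ is the displayed class with $\beta=[X]$, since the terms $j=0$ and $j=3$ cancel. The exceptional prime divisors are independent in $\Pic(Y)_\Q$, because the units on the normal variety $\A^3/G$ are constant. Hence $\cyc(\Psi X)$ depends only on $[X]$, and does so linearly. The case of a general $E$ follows by additivity, and $E=\mO_u$ gives $d(\delta)=0$.
\end{proof}

For a compact effective divisor $D$, with dualising sheaf $\omega_D=\mO_D(D)$, put
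\[
w(D)=\chi(\mO_D)\,\delta-[\Phi\omega_D].
\]
Then $d(w(D))=-D$. Serre duality and Riemann--Roch give
\begin{equation}\label{eq:w}
w(D)_\rho=\dim\rho\cdot\chi(\mO_D)-\chi\big(\mR_\rho^\vee|_D\big)=-\mathrm{ch}_2(\mR_\rho)\cdot D-\tfrac12\,c_1(\mR_\rho)\cdot D^2,
\end{equation}
and therefore
\begin{equation}\label{eq:quad}
w(D+D')=w(D)+w(D')-\langle D\cdot D'\rangle .
\end{equation}

\subsection{Complexes with proper support}

\begin{Lemma}\label{lem:amp}
Let $E\in D^b(Y)$ have proper support, and suppose that $\Hom(E,\mO_u[i])=0$ for all $u\in Y$ and all $i\notin\{0,1,2\}$.
\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] The only possible cohomology sheaves of $E$ are $\mH^{-1}(E)$ and $\mH^0(E)$. The first is zero or pure of dimension two. The second has support $\{u\colon\Hom(E,\mO_u)\ne0\}$.
\item[{\rm(ii)}] If $\Hom(E,\mO_u[2])=0$, then near $u$ the complex $E$ is zero or a Cohen--Macaulay sheaf of dimension two.
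\item[{\rm(iii)}] If $E$ is a sheaf, then it has no nonzero subsheaf of finite length.
\end{enumerate}
\end{Lemma}

\begin{proof}
The minimal free model of $E$ at $u$ has the form $E^{-2}\to E^{-1}\to E^0$, where $E^{-i}$ has rank $\dim\Hom(E,\mO_u[i])$. It is generically exact, so the first map is injective. The cokernel of that map has projective dimension at most one, so its associated primes have codimension at most one. The sheaf $\mH^{-1}(E)$ is a torsion subsheaf of this cokernel, which gives (i). Parts (ii) and (iii) follow from the Auslander--Buchsbaum formula.
\end{proof}

\begin{Lemma}\label{lem:fibre}
Let $\theta\in\overline\fC$ be rational and let $F$ be a coherent sheaf supported on a fibre of $f_\theta$. Then every cohomology module of $\Phi F$ is $\theta$-semistable.
\end{Lemma}

\begin{proof}
Regard modules as representations of the McKay quiver, with $X_\rho=\Hom_G(\rho,X)$, and choose $u$ in the fibre. By \cite{King}, some semi-invariant of weight $n\theta$ with $n>0$ is nonzero at $M_u$. The semi-invariants of a finite quiver are spanned by determinants of matrices of linear combinations of paths \cite{DZ,SV}. So there is such a matrix $\varphi$, giving maps
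\[
\varphi(X)\colon\bigoplus\nolimits_aX_{\sigma_a}\to\bigoplus\nolimits_bX_{\tau_b}
\]
natural in $X$, such that $\varphi(M_u)$ is bijective and the dimension of the target minus that of the source is $n\theta(X)$. If $\varphi(X)$ is bijective then $\varphi$ is injective on all submodules of $X$, so $X$ is $\theta$-semistable.

By a dimension count, $\varphi$ is bijective on each submodule of $M_u$ on which $\theta$ vanishes. It is therefore bijective on the stable factors of $M_u$, and so on $M_v$ for every $v$ in the fibre. Thus the map of bundles $\bigoplus\mR_{\sigma_a}\to\bigoplus\mR_{\tau_b}$ is an isomorphism near the fibre. Tensoring with $F$ and taking cohomology shows that $\varphi(H^j(\Phi F))$ is bijective.
\end{proof}

\section{Destabilising subsheaves and quotients}\label{sec:walls}

\subsection{The category of a wall}

Let $\fw$ be a wall of $\fC$. The classes on which all $\theta\in\fw$ vanish form a lattice $\Lambda=\Z\delta\oplus\Z\gamma$, and we may take $\gamma_{\rho_0}=0$. Some $M_u$ has a nonzero proper submodule with class in $\Lambda$. Either this submodule or the quotient by it has no invariants, so we may also take $\gamma\ge0$. We call $\gamma$ the \emph{class} of the wall, and say that the wall is \emph{positive} if $\theta(\gamma)>0$ on $\fC$.

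Every wall of $\fC_0$ is positive. Duality of $G$-constellations replaces $\theta$ by $\rho\mapsto-\theta(\rho^*)$ and preserves the moduli space \cite[Lemma~2.6]{CI}. It exchanges submodules with quotients, and positive walls with the others. So we assume for now that $\fw$ is positive.

Choose a real parameter $\theta_0$ in the relative interior of $\fw$ whose kernel in $\Rep(G)$ is $\Lambda$. Let $\mW$ be the abelian category of $\theta_0$-semistable modules, and let $\mW_0\subset\mW$ consist of those with no invariants. Nonzero objects of $\mW_0$ have class $n\gamma$ with $n>0$. Each $M_u$ lies in $\mW$, and the \emph{unstable locus} is the set of $u$ for which $M_u$ is not simple in $\mW$. By positivity, $M_u$ has no quotient of class $n\gamma$ with $n>0$. Hence
\begin{equation}\label{eq:top}
\text{every proper subobject of $M_u$ in $\mW$ lies in $\mW_0$.}
\end{equation}
It follows that $\Hom(M_u,\mW_0)=0$. It also follows that if $X\in\mW$ is a quotient of some $M_v$, then any nonzero map $M_u\to X$ is surjective.

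For rational $\theta\in\fw$ close to $\theta_0$, the stable factors of each $M_u$ are its composition factors in $\mW$. We call the fibres of $f_\theta$ the \emph{fibres of the wall}. They are proper. Letting $\theta$ tend to $\theta_0$ in Lemma~\ref{lem:fibre} gives
\begin{equation}\label{eq:inW}
H^j(\Phi F)\in\mW\quad\text{for every coherent sheaf $F$ supported on a fibre of the wall.}
\end{equation}
We will repeatedly use the following remark: the points $u$ for which all composition factors of $M_u$ belong to a given finite list make up finitely many fibres.

For a simple object $S$ of $\mW_0$, let $Z(S)$ be the set of $u$ with $\Hom(S,M_u)\ne0$. Any nonzero map $S\to M_u$ is injective. As $\Ext^3(S,M_u)=\Hom(M_u,S)^*=0$, Lemma~\ref{lem:amp} applies to $\Psi S$, and $Z(S)=\supp\mH^0(\Psi S)$. The use of \eqref{eq:orth} in the next proof is adapted from \cite[Section~6]{CLY}, which treats $S=S_\rho$.

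\begin{Lemma}\label{lem:dich}
Let $S$ be a simple object of $\mW_0$. Either $\Psi S$ is a Cohen--Macaulay sheaf of dimension two, or $Z(S)$ lies in finitely many fibres of the wall.
\end{Lemma}

\begin{proof}
Suppose the first alternative fails. By Lemma~\ref{lem:amp}(ii) and Serre duality, $\Ext^1(M_u,S)\ne0$ for some $u$. Let $v\in Z(S)\setminus\{u\}$ and embed $S$ in $M_v$. By \eqref{eq:orth},
\[
\Hom(M_u,M_v/S)\cong\Ext^1(M_u,S)\ne0,
\]
so $M_v/S$ is a quotient of $M_u$. Every composition factor of $M_v$ is therefore either $S$ or a factor of $M_u$.
\end{proof}

\subsection{Walls that contract a curve}

\begin{Proposition}\label{prop:curve}
Suppose that the positive wall $\fw$ is not of Type \texttt{0}. Then $d(\gamma)=0$ and $\fw$ has Type \texttt{I} or \texttt{III}. Every integral curve $C$ that it contracts is isomorphic to $\pr^1$, the bundle $\mR|_C$ is a sum of copies of $\mO_C$ and $\mO_C(1)$, and $\langle C\rangle$ is a positive multiple of $\gamma$. Moreover, $\Psi X$ is a sheaf of dimension at most one for every $X\in\mW_0$.
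\end{Proposition}

\begin{proof}
Let $C$ be an integral curve in a fibre. By \eqref{eq:inW} we have $\langle C\rangle\in\Lambda$. This class has no trivial component and is positive on $\fC$, so it is a positive multiple of $\gamma$. Since $\cyc(\mO_C)=0$, we get $d(\Lambda)=0$. If a fibre contained a divisor $D$, then \eqref{eq:inW} would give $D=d([\Phi\mO_D])=0$. So all fibres have dimension at most one.

The Stein factorisation $g$ of $f_\theta$ is birational, because free orbits give simple modules. Grauert--Riemenschneider vanishing gives $R^1g_*\mO_Y=R^1g_*\omega_Y=0$. As the fibres have dimension at most one, $H^1(\mO_C)=0$ and $C\cong\pr^1$.

Let $S\in\mW_0$ be simple. Since $\cyc(\Psi S)=0$, Lemma~\ref{lem:dich} shows that $\mH^0(\Psi S)$ has dimension at most one. Then $\mH^{-1}(\Psi S)$ has zero cycle, so it vanishes by purity. Taking extensions proves the last assertion.

By \eqref{eq:inW}, the modules $K=H^0(\mR|_C(-2))$ and $K'=H^1(\mR|_C(-1))$ lie in $\mW_0$. If $K'\ne0$, truncation gives a nonzero map $\mO_C(-1)\to\Psi K'[-1]$, which is impossible as $\Psi K'$ is a sheaf. If $K\ne0$, truncation gives a nonzero map $\Psi K\to\mO_C(-2)$. Its image has nonzero $H^1$. But $H^1(Y,\Psi K)=0$, and $H^1$ is right exact on sheaves of dimension at most one. Hence $K=K'=0$, which is the claim about $\mR|_C$.
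\end{proof}

\subsection{Type \texttt{0} walls}

\begin{Theorem}\label{thm:rigid}
Let $\fw$ be a positive wall of Type \texttt{0}. Exactly one of the following holds.
\begin{enumerate}\itemsep=2pt
\item[{\rm(a)}] The divisor $d(\gamma)$ is effective and nonzero. The category $\mW_0$ has finitely many simple objects. For each of them $\Psi S$ is a Cohen--Macaulay sheaf with the same support as $d(\gamma)$, and $S$ embeds in $M_u$ for all $u$ in this support.
\item[{\rm(b)}] The divisor $-d(\gamma)$ is effective and nonzero. There is a positive multiple $D$ of it, with $H^0(\mO_D)=\C$ and $H^1(\mR^\vee|_D)=0$, such that $w(D)$ is a positive multiple of $\gamma$. The module $Q_D=\Phi(\omega_D[2])$ is simple in $\mW$, and each $M_u$ with $u\in D$ is an extension of $Q_D$ by a simple object of $\mW_0$.
\end{enumerate}
In both cases the unstable locus is $\supp d(\gamma)$ and is connected. In case {\rm(a)} no nonzero object of $\mW$ is a quotient of infinitely many $M_u$, and in case {\rm(b)} none is a subobject of infinitely many $M_u$. For a Type \texttt{0} wall that is not positive, the same holds after dualising the $G$-constellations.
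\end{Theorem}

\begin{proof}
The fibres of the wall are finite. Take a simple object $S$ of $\mW_0$. If $\Psi S$ is a two-dimensional sheaf, then $d(\gamma)$ is effective and nonzero. Otherwise $\mH^0(\Psi S)$ has finite support by Lemma~\ref{lem:dich}. Then $\mH^{-1}(\Psi S)\ne0$, because $R\Gamma(\Psi S)=S^G=0$ and $S\ne0$. So $-d(\gamma)$ is effective and nonzero.

\smallskip\noindent\emph{Suppose that $d(\gamma)$ is effective.}
The argument just given applies to every simple $S\in\mW_0$. So each $\Psi S$ is a Cohen--Macaulay sheaf and $Z(S)=\supp d(\gamma)$. By \eqref{eq:top} this set is the unstable locus. It is connected because $\End(S)=\C$. All the simple objects embed in one $M_u$, so there are finitely many. If a nonzero $X\in\mW$ is a quotient of $M_u$, then the factors of $M_u$ are among these and the factors of $X$. This leaves finitely many $u$.

\smallskip\noindent\emph{Suppose that $-d(\gamma)$ is effective.}
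Now $Z(S)$ is finite for every simple $S\in\mW_0$, which gives the assertion about subobjects. Fix a point $v\in\supp d(\gamma)$. Let $X\in\mW$ be any nonzero proper quotient of any $G$-constellation in $Y$. Its class is $\delta-n\gamma$ with $n>0$. Put $E=R\mathcal{H}om(\Psi X,\mO_Y)[3]$, so that
\[
\Hom(E,\mO_u[i])=\Ext^i(M_u,X),\qquad\cyc(E)=\cyc(\Psi X)=-n\,d(\gamma).
\]
By \eqref{eq:orth} we have $\Hom(X,M_u)=0$ for all $u$. Thus $\Ext^3(M_u,X)=0$, and Lemma~\ref{lem:amp} applies to $E$. From the cycle of $E$ we see that $v\in\supp\mH^0(E)$. Hence \emph{every such $X$ is a quotient of $M_v$}.

Write $X=M_v/N$. For $u\ne v$, \eqref{eq:orth} gives $\Ext^1(X,M_u)\cong\Hom(N,M_u)$. Suppose this group is nonzero, and let $N'\subset M_u$ be the image of a nonzero map. Then $M_u/N'$ is a nonzero proper quotient, so it too is a quotient of $M_v$. All composition factors of $M_u$ are therefore factors of $M_v$, and this happens for only finitely many $u$. So $\Hom(E,\mO_u[2])=\Ext^1(X,M_u)^*$ vanishes outside a finite set. By Lemma~\ref{lem:amp}, $E$ is a sheaf, is Cohen--Macaulay of dimension two outside a finite set, and has no nonzero subsheaf of finite length.

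Serre duality gives $H^0(Y,E)=(X^G)^*=\C$. A nonzero map $E\to\mO_u$ corresponds to a surjection $M_u\to X$, which is bijective on invariants. So the map is nonzero on $H^0(Y,E)$. By Nakayama's lemma $E$ is a quotient of $\mO_Y$. It is the structure sheaf of a subscheme of pure dimension two with no embedded components, and so
\[
E=\mO_D,\qquad\Psi X=\omega_D[2],\qquad D=-n\,d(\gamma).
\]
Then $R\Gamma(\mR_\rho^\vee|_D)=X_\rho^*$. In particular $H^0(\mO_D)=\C$, $H^1(\mR^\vee|_D)=0$ and $w(D)=n\gamma$.

A second choice of $X$ would give a divisor $tD$ with $t>0$ and $w(tD)=t\,w(D)$. By \eqref{eq:w} this means $(t^2-t)\,c_1(\mR_\rho)\cdot D^2=0$ for all $\rho$. However, $H\cdot D^2<0$ for a general very ample divisor $H$, since $D|_H$ is a nonzero cycle contracted by the birational map $\pi|_H$. As the $c_1(\mR_\rho)$ span $\Pic(Y)_\Q$, we get $t=1$.

So $Q_D$ is the only nonzero proper quotient in $\mW$ of any $M_u$. It follows that $Q_D$ and the kernel of $M_u\to Q_D$ are simple. The unstable locus is $\supp E=\supp D$, which is connected because $H^0(\mO_D)=\C$.
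\end{proof}

\section{Walls of $\fC_0$}

From now on $Y=G\hilb\A^3$. Each $M_u$ is a quotient ring of $P$, and each $\mR_\rho$ is generated by the global sections $\Hom_G(\rho,P)$. Let $\Sigma\subset\Rep(G)_\R$ be the cone spanned by the classes of the proper ideals of the $M_u$. It lies in the positive orthant, and its extremal rays are spanned by the classes of the walls of $\fC_0$.

We call a wall a \emph{curve wall}, an \emph{ideal wall} or a \emph{quotient wall} according as it falls under Proposition~\ref{prop:curve}, Theorem~\ref{thm:rigid}(a) or Theorem~\ref{thm:rigid}(b). The three cases are distinguished by the sign of $d(\gamma)$.

\subsection{Inequalities for $\fC_0$}

\begin{Proposition}\label{prop:ineq}
The inequalities \eqref{eq:a}--\eqref{eq:c} cut out $\fC_0$.
\end{Proposition}

\begin{proof}
By Section~\ref{sec:walls}, every wall is given by one of them. It remains to see that each one holds on $\fC_0$, and for this we exhibit a proper ideal.

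If $C$ is balanced and $u\in C$, then $H^0(\mR|_C(-1))$ has class $\langle C\rangle$ and embeds in $M_u$ by evaluation. A rigid ideal $S$ embeds properly in $M_u$ for each $u\in\supp\Psi S$.

Let $D$ be admissible. We have $H^2(\mR^\vee|_D)=0$, since $H^2(Y,\mR^\vee)=0$ and the fibres of $\pi$ have dimension at most two. So $Q_D=\Phi(\omega_D[2])$ is a module. For $u\in D$, the map $\mO_D\to\mO_u$ induces a map $M_u\to Q_D$, which is dual to evaluation of $H^0(\mR^\vee|_D)$ at $u$. Evaluation is injective, because $\mR^\vee$ is a subbundle of a trivial bundle and $H^0(\mO_D)=\C$. Thus $M_u\to Q_D$ is surjective. Its kernel has class $w(D)\ne0$, and \eqref{eq:c} says that $\theta(w(D))>0$.
\end{proof}

The injectivity of evaluation also shows that for admissible $D$,
\begin{equation}\label{eq:triv}
w(D)_\rho=0\quad\text{if and only if}\quad\mR_\rho|_D\text{ is trivial.}
\end{equation}

\subsection{Irredundant inequalities from ideals and curves}

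The first two parts of the next statement also follow from the main theorem of \cite{CLY}.

\begin{Proposition}\label{prop:socle}
Let $\rho\ne\rho_0$ be irreducible.
\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] If $S_\rho$ embeds in a $G$-cluster, then $\theta(\rho)=0$ is a wall and $d(\rho)\ge0$. It is an ideal wall if and only if $S_\rho$ embeds in all the $G$-clusters along some divisor.
\item[{\rm(ii)}] Every compact prime divisor lies in the unstable locus of an ideal wall of this form.
\item[{\rm(iii)}] If $S$ is a rigid ideal containing $S_\rho$, then $\Psi S$ is a quotient sheaf of $\Psi S_\rho$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The class $\rho$ lies in $\Sigma$ and is extremal in the orthant, so it is the class of a wall. Suppose this is a quotient wall. For $u\in D$ the kernel of $M_u\to Q_D$ is simple in $\mW$, is supported at the origin, and has class a multiple of $\rho$. So it is $S_\rho$. Then $D$ lies in one fibre of the wall, a contradiction. Hence $d(\rho)\ge0$. The last claim holds because $Z(S_\rho)$ has dimension at most one for a curve wall.

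(ii) Each $G$-cluster on the divisor is supported at the origin, so it contains some $S_\rho$ with $\rho\ne\rho_0$. Containing $S_\rho$ is a closed condition, so one $\rho$ serves for the whole divisor.

(iii) By (i), $\Psi S_\rho$ is a sheaf. The restriction map $\Hom(S,M_u)\to\Hom(S_\rho,M_u)$ is injective for all $u$, so $\Psi S_\rho\to\Psi S$ is surjective.
\end{proof}

\begin{Proposition}\label{prop:nec}
Let $C$ span an extremal ray of the cone of compact curves in $Y$. Suppose that on each compact prime divisor some $\mR_\rho$ with $\deg(\mR_\rho|_C)=0$ is nontrivial. Then $\langle C\rangle$ defines a wall of $\fC_0$, and this wall contracts $C$.
\end{Proposition}

\begin{proof}
The class $\langle C\rangle$ is positive on $\fC_0$, so it is a positive combination of classes of walls. By \eqref{eq:triv} and the hypothesis, no quotient wall occurs. Applying $d$ then shows that no ideal wall occurs. The remaining terms are classes of curves, and these are proportional to $\langle C\rangle$ by extremality. On the resulting wall $L_\theta\cdot C=0$.
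\end{proof}

\subsection{Classifying walls from rigid quotients}

\begin{Lemma}\label{lem:mono}
Let $B$ be a compact effective divisor. Then $w(B)\ge0$. If $D\le B$ is admissible, then $w(B)\ge w(D)$.
\end{Lemma}

\begin{proof}
Fix $\rho$ and put $r=\dim\rho$. Choose $r$ sections of $\mR_\rho$ whose determinant does not vanish identically on any compact prime divisor. They give an exact sequence
\[
0\to\mR_\rho^\vee\to\mO_Y^r\to\mT\to0
\]
that stays exact on every compact effective divisor. Hence $w(B)_\rho=\chi(\mT|_B)$ by \eqref{eq:w}.

We have $H^1(Y,\mT)=0$, because $H^1(Y,\mO_Y)=H^2(Y,\mR_\rho^\vee)=0$. The support of $\mT$ has fibres of dimension at most one over the affine variety $\A^3/G$, so $H^2$ vanishes for every coherent sheaf supported there. It follows that $\mT|_B$ has no higher cohomology, and $w(B)_\rho=h^0(\mT|_B)\ge0$.

If $D\le B$ is admissible, then the map $\C^r\to H^0(\mT|_D)$ has rank $r-h^0(\mR_\rho^\vee|_D)=w(D)_\rho$. This map factors through $H^0(\mT|_B)$.
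\end{proof}

We say that a compact prime divisor has \emph{multiplicity one} in the fibre over the origin if some $f\in P^G$ vanishes along it to order exactly one. Such an $f$ restricts to zero on any admissible divisor $B$, since $H^0(\mO_B)=\C$. So the prime divisor has coefficient at most one in $B$.

By \eqref{eq:quad}, $w$ is a submodular function on divisors. The next proof follows the standard treatment of facets of polymatroids \cite{Ed,Lo}.

\begin{Theorem}\label{thm:quot}
Let $D$ be an admissible divisor whose components have multiplicity one in the fibre over the origin. Then \eqref{eq:c} defines a wall of $\fC_0$.
\end{Theorem}

\begin{proof}
The divisor $D=D_1+\dots+D_m$ is reduced and connected. Since $w(D)\in\Sigma$, we can write
\begin{equation}\label{eq:rel}
w(D)=\sum\nolimits_ja_j\,w(B_j)+\beta,
\end{equation}
where $a_j>0$, the $B_j$ are the divisors of quotient walls, and $\beta$ is a nonnegative combination of classes of the other walls. We have $\beta\ge0$ and $d(\beta)\ge0$. It suffices to show that $\beta=0$ and that each $B_j$ equals $D$.

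Applying $d$ gives $\sum_j a_jB_j=D+d(\beta)$. Let $x_i$ be the sum of the $a_j$ for which $B_j$ contains $D_i$, and let $x_{il}$ be the sum of those for which $B_j$ contains both $D_i$ and $D_l$. The coefficient of $D_i$ in $B_j$ is at most one, so $x_i\ge1$. Also $x_{il}\le\min(x_i,x_l)$.

Write $\wedge$ and $\vee$ for the coefficientwise minimum and maximum of divisors. For a compact effective divisor $B$, the divisors $B'=B-B\wedge D$ and $D'=D-B\wedge D$ are effective and have no common component. So \eqref{eq:quad} gives
\[
w(B)+w(D)-w(B\wedge D)-w(B\vee D)=\langle B'\cdot D'\rangle\ge0 .
\]
Since $w(B\vee D)\ge w(D)$ by Lemma~\ref{lem:mono}, we obtain $w(B)\ge w(B\wedge D)$. Put $D^{t}=\sum_{x_i>t}D_i$. Using \eqref{eq:quad} again,
\begin{align*}
\sum\nolimits_ja_j\,w(B_j)&\ge\sum\nolimits_ja_j\,w(B_j\wedge D)=\sum\nolimits_ix_i\,w(D_i)-\sum\nolimits_{i<l}x_{il}\langle D_i\cdot D_l\rangle\\
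&\ge\sum\nolimits_ix_i\,w(D_i)-\sum\nolimits_{i<l}\min(x_i,x_l)\langle D_i\cdot D_l\rangle=\int_0^\infty w(D^t)\,dt\ \ge\ w(D).
\end{align*}
The last step holds because $D^t=D$ for $t<1$ and $w(D^t)\ge0$ for all $t$.

Comparing with \eqref{eq:rel}, we find that $\beta=0$ and that equality holds throughout. Then $\sum_j a_jB_j=D$, so $B_j\le D$ and $x_i=1$. If $D_i$ meets $D_l$ then $\langle D_i\cdot D_l\rangle\ne0$, and equality forces $x_{il}=1$. Thus any $B_j$ that contains $D_i$ also contains $D_l$. As $D$ is connected, $B_j=D$.
\end{proof}

Distinct admissible divisors have non-proportional classes. Indeed, if $w(D')=t\,w(D)$ then applying $d$ gives $D'=tD$, and $t=1$ as in the proof of Theorem~\ref{thm:rigid}.

We will use the theorem of Ito--Reid \cite{IR}. The exceptional prime divisors of $Y$ correspond to the conjugacy classes of elements $\frac1r(a,b,c)$ with $0\le a,b,c<r$ and $a+b+c=r$. The order of an invariant along such a divisor is the least weight of its monomials, where the eigencoordinates have weights $a/r$, $b/r$, $c/r$.

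\begin{Corollary}\label{cor:exact}
Suppose that $G$ fixes an $\SL_3$-semistable form of degree $n$ with $1\le n\le5$. Then the quotient walls of $\fC_0$ are in bijection with the connected reduced compact divisors $D$ such that $H^1(\mR^\vee|_D)=0$. This applies to abelian and trihedral groups, which fix $xyz$ in suitable coordinates, and to Klein's group, which fixes a smooth quartic.
\end{Corollary}

\begin{proof}
By the Hilbert--Mumford criterion, for any coordinates and any weights with sum one, the form has a monomial of weight at most $n/3<2$. Its order along a compact prime divisor is a positive integer, and so equals one. Thus all admissible divisors are reduced, and Theorem~\ref{thm:quot} applies to each of them.
\end{proof}

\subsection{Example: $G=G_3$}

We first fix notation for all the groups $G_k$. The group $Q_8$ acts on $x,y$ by its two-dimensional irreducible representation $U$, and it fixes $z$. Let $\one$ be its trivial character and $T$ the sum of its three nontrivial characters. Put
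\[
p=x^4+y^4,\qquad q=x^2y^2,\qquad I=\C p\oplus\C q,\qquad J=p_xq_y-p_yq_x .
\]
The ring $\C[x,y]$ is free over $\C[p,q]$. The pieces of $\C[x,y]/(p,q)$ in degrees $0,\dots,6$ are
\[
\one,\quad U,\quad T,\quad 2U,\quad T,\quad U,\quad\one,
\]
and the last is spanned by $J$. Taking partial derivatives identifies the space of binary cubics with $U\otimes I$.

We write $(\lambda,n)$ for the representation of $G_k$ on which $Q_8$ acts by $\lambda$ and $\frac1{2k}(1,1,2k-2)$ acts as it does on $x^n$. Here $n$ matters only modulo $2k$. The irreducible representations are the $(U,n)$ with $n$ odd and the $(\lambda,n)$ with $\lambda$ a character and $n$ even. We have
\begin{equation}\label{eq:V}
V=(U,1)+(\one,-2),\qquad\Lambda^2V=(\one,2)+(U,-1).
\end{equation}

The group $G_3\cong Q_8\times\Z/3$ is the dihedral group $\mathbb D_{5,2}$, whose $G$-Hilbert scheme was described by Nolla de Celis \cite{N}. We construct directly the one divisor that we need.

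\begin{Proposition}\label{prop:24}
For $G=G_3$, the scheme $Y$ contains a divisor $D\cong\mathbb F_1$ whose ruling is a primitive contraction of $Y$ of Type \texttt{III}. No wall of $\fC_0$ induces this contraction.
\end{Proposition}

\begin{proof}
Grade $P$ by $\deg x=\deg y=1$ and $\deg z=4$, and put $W=I\oplus\C z$. Let $D$ be the variety of pairs $(K,L)$ in which $K\subset W$ is a plane and $L\subset K\cap I$ is a line. This is the blowup of $\pr^2$ at the point $K=I$. Let $e$ be the exceptional curve and let $\ell$ be a fibre of $(K,L)\mapsto L$. The line bundle $W/K$ has class $h=e+\ell$, and $I/L$ has class $\ell$.

Let $s$ span $W/K$ and let $F$ span $L$. As a graded representation, $P/(K)$ is $\C[x,y]/(p,q)\otimes\C[s]$. Its pieces of degree at most $8$ are in the middle row of this table.
\[
\begin{array}{c|ccccccccc}
\text{degree}&0&1&2&3&4&5&6&7&8\\ \hline
P/(K)&\one&U&T&2U&T+\C s&U+Us&\C J+Ts&2Us&Ts+\C s^2\\
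M&\one&U&T&2U&T+\C s&U+Us&Ts&Us&\C s^2
\end{array}
\]
Define $M$ as the quotient of $P/(K)$ by the span of $J$, of $sF_x$ and $sF_y$, of the summand $Ts$ in degree $8$, and of all elements of degree at least $9$.

This span is an ideal. To see this, complete $F$ to a basis $F,F'$ of $I$. By Euler's formula, $xJ$ and $yJ$ are multiples of $FF'_y-F'F_y$ and $FF'_x-F'F_x$. Modulo $K$ these are multiples of $sF_y$ and $sF_x$. Next, the $Q_8$-invariant part of the span of $xF_x,yF_x,xF_y,yF_y$ is spanned by $xF_x+yF_y=4F$, which lies in $K$. All other products have degree at least $9$.

Reading the last row modulo $6$ shows that $M$ is the regular representation. We obtain a flat family of $G$-clusters, and so a morphism $D\to Y$. The kernel of $P\to M$ has degree four part $K$ and degree seven part $U\otimes(I\otimes K+L\otimes W)$. These subspaces embed $D$ in a product of Grassmannians, so $D\to Y$ is a closed immersion. The tautological bundles that are nontrivial on $D$ can be read from the table:
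\[
\begin{array}{c|ccccc}
\rho&(\one,4)&(U,5)&\text{each summand of }(T,0)&(U,1)&(\one,2)\\ \hline
\mR_\rho|_D&\mO(h)&\mO\oplus\mO(h)&\mO(h)&\mO\oplus\mO(h+\ell)&\mO(2h)
\end{array}
\]

Adjunction gives $D\cdot\ell=-2$ and $D\cdot e=-1$. The nef class $H=c_1(\mR_{(U,1)})$ has degree one on both $\ell$ and $e$. Let $A$ be ample and consider, for large $n$, the class
\[
A+nH+\tfrac12(A\cdot\ell+n)\,D .
\]
It is zero on $\ell$, positive on $e$, and positive on every compact curve not contained in $D$. By the relative base point free theorem it defines a contraction of $Y$ over $\A^3/G$. The contracted curves are exactly the fibres of the ruling of $D$, so the contraction is primitive of Type \texttt{III}.

Finally $\mR_{(\one,2)}|_\ell=\mO_\ell(2)$, so no wall contracts $\ell$ by Proposition~\ref{prop:curve}. One can also see the redundancy directly. The two tables give
\[
\langle\ell\rangle=(\one,4)+(U,5)+(T,0)+(U,1)+2\,(\one,2)=[sM]+[s^2M],
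\]
which is a sum of two non-proportional classes of ideals.
\end{proof}

\subsection{Example: $G=G_k$ for $k\ge4$}

The map $d$ can be computed from covariants, without finding any $G$-clusters. Let $\tau$ be an irreducible representation of dimension $r$. Any $r$ elements of $\Hom_G(\tau,P)$ have a determinant $\Delta\in P$, which is a semi-invariant of $G$. For an exceptional prime divisor $E$, let $\nu_E(\tau)$ be the least value of $|G|^{-1}\ord_E(\Delta^{|G|})$ over all nonzero $\Delta$ of this form. Extend $\nu_E$ linearly.

\begin{Lemma}\label{lem:nu}
The coefficient of $E$ in $d(\beta)$ is $\nu_E(\beta\otimes\Lambda^2V)-\nu_E(\beta\otimes V)$.
\end{Lemma}

\begin{proof}
The line bundle $\det\mR_\tau$ is generated by wedge products of elements of $\Hom_G(\tau,P)$. Over the locus of free orbits, its $|G|$th power is trivialised so that the powers of these sections become the functions $\Delta^{|G|}$. The prime divisors outside this locus are the exceptional ones. Hence $c_1(\mR_\tau)=-\sum_E\nu_E(\tau)E$ in $\Pic(Y)_\Q$. Now apply Lemma~\ref{lem:d}.
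\end{proof}

Let $G=G_k$ with $k\ge4$. For $1\le i\le k-2$ let $D_i$ be the divisor of the central element $\frac1{2k}(i,i,2k-2i)$. It is compact, as this element fixes only the origin. Let $d_i(\beta)$ be the coefficient of $D_i$ in $d(\beta)$. Put $\alpha=(\one,2)$ and $\eta=(U,1)$.

\begin{Proposition}\label{prop:Gk}
The chamber $\fC_0$ for $G_k$ has
\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] an ideal wall $\theta(\alpha)=0$, whose unstable locus contains $D_1,\dots,D_{k-2}$,
\item[{\rm(ii)}] an ideal wall $\theta(\alpha)+\theta(\eta)=0$,
\item[{\rm(iii)}] a quotient wall whose admissible divisor contains $2D_2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The covariants of type $(\lambda,n)$ are spanned by the products $z^jf$, where $f$ is a $Q_8$-covariant of type $\lambda$ in $\C[x,y]$ of degree $m=n+2j+2kl$ for some $l\in\Z$. The weight of $z^jf$ along $D_i$ is
\[
\frac{ni}{2k}+(j+il).
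\]
Call $j+il$ its \emph{level}. The level is at least $i$ if $l>0$. It is at least $2+(m-n)/2$ if $l<0$, because $k-i\ge2$.

The trivial character occurs in $\C[x,y]$ in every even degree except $2$. The other characters occur in every even degree $m\ge2$. The representation $U$ occurs once in degree one, and in each odd degree $m\ge3$ it has two covariants with nonzero determinant. So the least total level of $\dim\lambda$ covariants with nonzero determinant is as follows, where the entries for $T$ are summed over its three characters.
\[
\begin{array}{c|ccccccccc}
&(\one,-2)&(U,-1)&(\one,0)&(T,0)&(U,1)&(\one,2)&(T,2)&(U,3)&(\one,4)\\ \hline
i=1&1&2&0&3&1&1&0&0&0\\
i\ge2&1&3&0&3&1&1&0&0&0
\end{array}
\]
We apply Lemma~\ref{lem:nu}, using \eqref{eq:V} and $U\otimes U=\one+T$. The terms $ni/2k$ cancel, and we get
\[
\begin{array}{c|ccc}
&d_i(\rho_0)&d_i(\eta)&d_i(\alpha)\\ \hline
i=1&1&0&1\\
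i\ge2&2&-1&1
\end{array}
\]
A module $X$ with no invariants receives no nonzero map from a $G$-cluster, so Lemma~\ref{lem:amp} applies to $\Psi X$. If $d_i([X])>0$, it follows that $\Hom(X,M_u)\ne0$ for all $u\in D_i$.

(i) Take $X=S_\alpha$ and use Proposition~\ref{prop:socle}(i).

(ii) As $d_2(\eta)<0$, the same proposition shows that $S_\eta$ embeds in no $G$-cluster. The representation $\eta\otimes V$ contains $\alpha$ once and does not contain $\eta$. So there is a non-split extension
\[
0\to S_\alpha\to S\to S_\eta\to0 .
\]
Since $d_1([S])=1$, there is a nonzero map $S\to M_u$ for $u\in D_1$. Its image is not $S_\eta$, so it is injective.

Any ideal of class $a\alpha+b\eta$ has $b\le a$, since otherwise the single arrow from $\eta$ to $\alpha$ would have a kernel, giving a copy of $S_\eta$. So the face of $\Sigma$ supported on $\alpha$ and $\eta$ is spanned by $\alpha$ and $\alpha+\eta$. Thus $\alpha+\eta$ is the class of a wall, and this is an ideal wall because $d_1(\alpha+\eta)>0$.

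(iii) Every nonzero element of $zI$ is a section of $\mR_\alpha$ of least weight along $D_2$, and so is nonzero on $D_2$. The line bundle $\mR_\alpha|_{D_2}$ thus has two independent sections and is nontrivial. By \eqref{eq:triv}, $w(D)_\alpha\ge1$ for every admissible $D$ that contains $D_2$.

Suppose that no quotient wall has a divisor containing $2D_2$. Then the linear function $\beta\mapsto\beta_\alpha+d_2(\beta)$ is nonnegative on the class of every wall, and hence on $\Sigma$. But the maximal ideal of a $G$-cluster supported at the origin has class $\delta-\rho_0$, where the function takes the value $1-2<0$.
\end{proof}

By Theorem~\ref{thm:rigid}, the wall in (i) does not come from a rigid quotient. Its unstable locus is reducible, so it belongs to none of the families in \cite{W}. In \cite[Lemma~4.4]{Y} the unstable locus of a Type \texttt{0} wall is described as a reduced divisor. Part (iii) shows that the divisor $D$ with $\Psi Q_D=\omega_D[2]$ need not be reduced.

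\subsection{Summary}

We collect Proposition~\ref{prop:curve}, Theorem~\ref{thm:rigid}, Propositions~\ref{prop:ineq} and~\ref{prop:socle}, and Theorem~\ref{thm:quot}.

\begin{Theorem}\label{thm:main}
Let $G\subset\SL_3(\C)$ be any finite subgroup. The chamber $\fC_0$ is cut out by \eqref{eq:a}--\eqref{eq:c}, and each of its walls is of exactly one of the following kinds:
\begin{itemize}\itemsep=0pt
\item a Type \texttt{I} or \texttt{III} wall $\theta(\langle C\rangle)=0$, where $C$ is any integral contracted curve, and all such curves are balanced;
\item a Type \texttt{0} wall $\theta(S)=0$ for a rigid ideal $S$, with unstable locus $\supp\Psi S$;
\item a Type \texttt{0} wall $\theta(Q_D)=0$ for a unique admissible divisor $D$, with unstable locus $\supp D$.
\end{itemize}
Every compact prime divisor lies in the unstable locus of a wall $\theta(\rho)=0$ of the second kind. Every admissible divisor whose components have multiplicity one in the fibre over the origin gives a wall of the third kind.
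\end{Theorem}

\section{Future directions}

Three questions stand between Theorem~\ref{thm:main} and an irredundant list of inequalities for every group.
\begin{itemize}\itemsep=2pt
\item Which balanced curves define walls, and is every flop of $G$-Hilb induced by a wall of $\fC_0$? Proposition~\ref{prop:nec} gives a sufficient condition. By Proposition~\ref{prop:curve}, one unbalanced flopping curve would be a counterexample.
\item Does every admissible divisor define a wall? Proposition~\ref{prop:Gk}(iii) shows that there are quotient walls outside the scope of Theorem~\ref{thm:quot}.
\item Which rigid ideals define walls? By Proposition~\ref{prop:socle}(iii), this is a question about quotients of the sheaves $\Psi S_\rho$ studied in \cite{CLY}.
\end{itemize}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BCS} G.~Bellamy, A.~Craw, T.~Schedler, Birational geometry of quiver varieties and other GIT quotients, arXiv:2212.09623.

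\bibitem{BCQ} R.~Bocklandt, A.~Craw, A.~Quintero V\'elez, Geometric Reid's recipe for dimer models, \emph{Math. Ann.} \textbf{361} (2015), 689--723.

\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid, The McKay correspondence as an equivalence of derived categories, \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 535--554.

\bibitem{CI} A.~Craw, A.~Ishii, Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient, \emph{Duke Math. J.} \textbf{124} (2004), 259--307.

\bibitem{CLY} A.~Craw, H.-Y.~Lin, R.~Yamagishi, The Cautis--Logvinenko conjecture, arXiv:2607.25982.

\bibitem{DZ} M.~Domokos, A.~N.~Zubkov, Semi-invariants of quivers as determinants, \emph{Transform. Groups} \textbf{6} (2001), 9--24.

\bibitem{Ed} J.~Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

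\bibitem{IU} A.~Ishii, K.~Ueda, Dimer models and crepant resolutions, arXiv:1303.4028.

\bibitem{IR} Y.~Ito, M.~Reid, The McKay correspondence for finite subgroups of $\SL(3,\C)$, in \emph{Higher-Dimensional Complex Varieties (Trento, 1994)}, de Gruyter, 1996, 221--240.

\bibitem{King} A.~D.~King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math. Oxford} \textbf{45} (1994), 515--530.

\bibitem{Lo} L.~Lov\'asz, Submodular functions and convexity, in \emph{Mathematical Programming: the State of the Art}, Springer, 1983, 235--257.

\bibitem{N} \'A.~Nolla de Celis, On Reid's recipe for non abelian groups, arXiv:2109.10039.

\bibitem{SV} A.~Schofield, M.~Van den Bergh, Semi-invariants of quivers for arbitrary dimension vectors, \emph{Indag. Math.} \textbf{12} (2001), 125--138.

\bibitem{W} B.~Wormleighton, Walls for $G$-Hilb via Reid's recipe, \emph{SIGMA} \textbf{16} (2020), 106, arXiv:1908.05748.

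\bibitem{Y} R.~Yamagishi, Moduli of $G$-constellations and crepant resolutions II: the Craw--Ishii conjecture, arXiv:2209.11901.

\end{thebibliography}

\end{document}
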